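\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\s}{\sigma}
\newcommand{\dbar}{\bar\partial}

\begin{document}
\title[Nielsen-Thurston types via TQFT: an elementary proof]{An elementary proof that TQFT determines the Nielsen-Thurston classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen showed that a mapping class preserves a simple closed curve exactly when its quantum $SU(n)$ representations asymptotically commute with the Toeplitz operators of the holonomy function of that curve. We give a short proof which uses neither the Toeplitz calculus nor the asymptotic faithfulness theorem. It rests on the scalar differential equation satisfied by the pointwise inner product of two parallel sections, and on the leading coefficient of one Laurent polynomial. Asymptotic faithfulness follows as a corollary.
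\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the mapping class group of a closed oriented surface $\Sigma$ of genus $g\geq 2$. By the Nielsen-Thurston classification \cite{Th}, an element of $\Gamma$ is of one of three types. It has {\em finite order}; or it has infinite order and is {\em reducible}, so that one of its positive powers preserves an essential simple closed curve; or it is {\em pseudo-Anosov}. In \cite{A} Andersen showed how to read off the type from the quantum $SU(n)$ representations $\rho_k$. The purpose of this paper is to simplify the proof.

Fix $p\in\Sigma$, $n\geq 2$ and $d\in{\mathbb Z}/n{\mathbb Z}$, and put $\zeta=e^{2\pi i d/n}$. As in \cite{A}, either $n$ and $d$ are coprime, or $g=2$ and $(n,d)=(2,0)$. Write $M$ for the moduli space of flat $SU(n)$-connections on $\Sigma-p$ with holonomy $\zeta$ around $p$. At level $k$, a point $\s$ of Teichm\"uller space $\T$ determines a Hilbert space $\V^{(k)}_\s$ of holomorphic sections over $M$. On it act the operators $\rho_k(\phi)$, and the Toeplitz operators $T^{(k)}_{f,\s}$ of functions $f\in C^\infty(M)$. The trace of the holonomy along a closed curve $\gamma$ is such a function, denoted $h_\gamma$.

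Two conventions, left implicit in \cite{A}, have to be fixed. First, moving $\gamma$ across $p$ multiplies $h_\gamma$ by $\zeta^{\pm1}$. So we represent curves in $\Sigma-p$, and mapping classes by diffeomorphisms fixing $p$. Second, $\phi(\gamma)=\gamma$ means equality of oriented free homotopy classes in $\Sigma$, except that the orientation is disregarded when $n=2$ and either $d=0$ or $\gamma$ is non-separating. The proof will show that this reading is forced.

\begin{theorem}[Andersen]\label{Main}
Let $\phi\in\Gamma$, let $\gamma$ be a simple closed curve and let $\s\in\T$. Then $\phi(\gamma)=\gamma$ if and only if, for some representative of $\phi$,
\[\lim_{k\to\infty}\|[\rho_k(\phi),T^{(k)}_{h_\gamma,\s}]\|=0.\]
\end{theorem}

The choice of representative is immaterial when $d=0$. In general we show that if $\phi(\gamma)=\gamma$, then for every representative the two operators commute up to a power of $\zeta$ and an error $O(k^{-1})$, uniformly on compact subsets of $\T$. If $\phi(\gamma)\neq\gamma$, then for every representative the commutator is bounded away from zero for large $k$.

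We keep the outline of \cite{A}: conjugation by $\rho_k(\phi)$ asymptotically replaces $h_\gamma$ by $h_{\phi(\gamma)}$, and $h_\gamma$ determines $\gamma$. Both steps are proved here from the beginning.

For the first step, \cite{A} quotes the norm theorem of Bordemann, Meinrenken and Schlichenmaier \cite{BMS} and the asymptotic flatness theorem of \cite{A3}. The proof of the latter differentiates the orthogonal projection onto $\V^{(k)}_\s$, invokes the full asymptotic expansion of products of Toeplitz operators, and constructs a number of correction terms which grows with $\dim M$. The later treatments \cite{AG} and \cite{I} also rely on such expansions. We replace all this by the scalar equation (\ref{heat}), one integration by parts and H\"ormander's $L^2$ estimate. The identity (\ref{leibniz}) behind this equation is in \cite{A3}, where it is also shown that a weighted $L^2$ inner product is asymptotically parallel. Our observation is that the same remains true after an arbitrary function is inserted in the integral, and that asymptotic flatness then follows in one line.

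For the second step, \cite{A} extends identities between holonomy functions from $M$ to a space of $SL(n,{\mathbb C})$-connections containing Teichm\"uller space. As that space is defined there, its complex dimension exceeds the real dimension of $M$, so the extension needs further argument. We work on $M$ itself and read off intersection numbers from the degree of $h_\gamma$ along Goldman's twist flow \cite{G}. For $(n,d)=(2,0)$ this idea is due to Charles and March\'e \cite[Theorem 5.1]{CM}. Twisting only along separating curves lets us treat all $(n,d)$ at once.

The skein theoretic arguments of \cite{FWW} and \cite{MN} concern curve operators for $SU(2)$ rather than Theorem \ref{Main}. We do not revisit the translation of Theorem \ref{Main} to that model given in \cite{A}.

Section \ref{sec2} recalls the setup and shows that $h_\gamma$ determines $\gamma$. Section \ref{sec3} contains the analysis. Theorem \ref{Main} is proved in section \ref{sec4}, and section \ref{sec5} deduces asymptotic faithfulness and the test for the three types.

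\section{The gauge theory setup and the holonomy functions}\label{sec2}

The following is the construction of \cite{ADW} and \cite{H}, in the form summarized at the end of section 3 of \cite{A3}. The space $M$ is a compact symplectic manifold carrying a Hermitian line bundle $\cL$ with a unitary connection $\nabla$. The points $\s\in\T$ smoothly parametrize K\"ahler structures $M_\s$, for each of which $\cL$ is a positive holomorphic line bundle.\footnote{This is classical for coprime $(n,d)$. For $g=2$ and $(n,d)=(2,0)$, the smoothness of these structures along the reducible connections is part of the setup of \cite{A} and \cite{A3}, and the statement of Theorem \ref{Main} presupposes it. We take it as given and do not verify it.} The spaces $\V^{(k)}_\s=H^0(M_\s,\cL^k)$ form a vector bundle over $\T$ with a projectively flat connection. Along a smooth path $\s_t$, $t\in[0,1]$, a family $s_t\in\V^{(k)}_{\s_t}$ is by definition parallel if
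\begin{equation}\label{Hitchin}
\dot s=bs+\frac{Ds}{2(k+n)},\qquad D=\sum_{j}\nabla_{X_j}\nabla_{Y_j}+\nabla_Z+q.
\end{equation}
All we need to know about the coefficients is that $b,q$ are functions, that the finitely many vector fields $X_j,Y_j,Z$ are of type $(1,0)$ on $M_{\s_t}$, and that they are all smooth in $t$ and independent of $k$.

A diffeomorphism $\phi$ fixing $p$ acts on $M$, with $h_\gamma\circ\phi^{-1}=h_{\phi(\gamma)}$. This action lifts to $(\cL,\nabla)$ and gives a unitary map $\phi_*:\V^{(k)}_\s\to\V^{(k)}_{\phi(\s)}$. As in \cite{A}, the projective operator $\rho_k(\phi)$ is represented by $P\phi_*$, where $P$ is parallel transport along a fixed path from $\phi(\s)$ to $\s$.

If two curves are freely homotopic in $\Sigma$, their holonomy functions differ by a constant power of $\zeta$. We now prove a converse.

\begin{proposition}\label{Curves}
Let $\gamma,\gamma'$ be simple closed curves in $\Sigma-p$ which are essential in $\Sigma$, and suppose that $h_{\gamma'}=\varepsilon h_\gamma$ for a constant $\varepsilon\neq0$. Then $\gamma'$ is freely homotopic in $\Sigma$ to $\gamma^{\pm1}$, and to $\gamma$ if $n\geq3$.
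\end{proposition}

Recall that every $x\in SU(n)$ is a commutator \cite{Go}. Indeed, if $x=\diag(x_j)$, solve $u_j/u_{j+1}=x_j$ cyclically. Then $x$ is the commutator of $\diag(u_j)$ with a cyclic permutation matrix, and both can be rescaled into $SU(n)$.

It follows that the holonomy along an essential simple curve $\gamma$ takes every value in $SU(n)$. If $\gamma$ separates, solve for the boundary value on each side. If not, take $\gamma$ as one of the standard generators and use a second handle to satisfy the surface relation. In particular $h_\gamma\neq0$.

\begin{lemma}\label{Generic}
Let $S$ be a compact oriented surface of positive genus with one boundary loop $c$, let $F=\pi_1(S)$, and let $A\subset F-\langle c\rangle$ be finite and non-empty. Call $\alpha\in\Hom(F,SU(n))$ {\em generic} if $\alpha(c)$ has distinct eigenvalues and, in its eigenbasis, every entry of every $\alpha(a)$, $a\in A$, is non-zero. Then $\{\alpha(c):\alpha\text{ generic}\}$ is dense in $SU(n)$ and has non-empty interior.
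\end{lemma}

\begin{proof}
As $F$ is free, $\Hom(F,SU(n))$ is a product of copies of $SU(n)$. The map $\alpha\mapsto\alpha(c)$ is onto, since $c$ is a product of commutators of generators. By Sard's theorem it is a submersion on a non-empty open set. It therefore suffices to show that the generic $\alpha$ form an open dense set.

Let $\Delta_a(\alpha)$ be the determinant of the $n^2$ vectors $\alpha(c^iac^j)\in{\mathbb C}^{n\times n}$, $0\leq i,j<n$. It is invariant under conjugation of $\alpha$. If $\alpha(c)=\diag(x_l)$, these vectors have entries $x_l^i\,\alpha(a)_{lm}\,x_m^j$, so Vandermonde's formula gives
\[\Delta_a(\alpha)=\pm\prod_{l<m}(x_l-x_m)^{2n}\prod_{l,m}\alpha(a)_{lm}.\]
Thus $\alpha$ is generic exactly when $\Delta_a(\alpha)\neq0$ for all $a\in A$. Now $\Delta_a$ is a polynomial, and $SU(n)$ is connected and Zariski dense in $SL(n,{\mathbb C})$. So it is enough to find one $\alpha:F\to SL(n,{\mathbb C})$ with $\Delta_a(\alpha)\neq0$.

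Give $S$ a hyperbolic metric with geodesic boundary, and lift its holonomy to $SL(2,{\mathbb R})$ so that $c$ is diagonal. The imaginary axis is then a boundary component of the universal cover, with stabilizer $\langle c\rangle$. Hence $a$ moves it to a geodesic with which it shares no point and no endpoint. This says that $u=a(\infty)$ and $v=a(0)$ are finite, non-zero and of the same sign. Let $\alpha$ be the induced representation on $\mathrm{Sym}^{n-1}{\mathbb C}^2$. In the basis $e_1^ie_2^{n-1-i}$, the matrix $\alpha(c)$ is diagonal with distinct eigenvalues. The columns of $\alpha(a)$ are non-zero multiples of $(ue_1+e_2)^i(ve_1+e_2)^{n-1-i}$, and no coefficient of these products vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Curves}]
Suppose $\gamma'$ is not homotopic to $\gamma^{\pm1}$. We first find a separating simple curve $\delta$ for which the geometric intersection numbers $i(\delta,\gamma)$ and $i(\delta,\gamma')$ differ. By the change of coordinates principle there is a simple curve $\eta$ with $i(\eta,\gamma)=0<i(\eta,\gamma')$ (see \cite[proof of Fact 3.6]{FM}), and a separating simple curve $\delta_0$ with $i(\eta,\delta_0)>0$. The Dehn twist $\tau_\eta$ satisfies
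\[|i(\tau_\eta^N(\delta_0),\xi)-N\,i(\eta,\delta_0)\,i(\eta,\xi)|\leq i(\delta_0,\xi)\]
for all simple curves $\xi$ and $N>0$ \cite[Proposition 3.4]{FM}. So for large $N$ the curve $\delta=\tau_\eta^N(\delta_0)$ has $i(\delta,\gamma')=2m>i(\delta,\gamma)$.

Isotope $\delta$ to pass through $p$. Let $F_1,F_2$ be the fundamental groups of its two sides, with boundary loops $c_1,c_2$. Then $\pi_1(\Sigma-p)=F_1*F_2$, and we may number the sides so that $c_1c_2^{-1}$ is the loop around $p$. Points of $M$ are thus given by pairs of representations $(\alpha,\beta)$ of $F_1$ and $F_2$ with $\alpha(c_1)=\zeta\beta(c_2)$.

Putting $\gamma'$ in minimal position with $\delta$, we see that it is homotopic in $\Sigma$ to a word $a_1b_1\cdots a_mb_m$ with $a_j\in F_1$ and $b_j\in F_2$. As there are no bigons, $a_j\notin\langle c_1\rangle$ and $b_j\notin\langle c_2\rangle$. A dense set meets every set with non-empty interior. So Lemma \ref{Generic} provides $\alpha$ generic for the $a_j$ and $\beta$ generic for the $b_j$, with $\alpha(c_1)=\zeta\beta(c_2)$. Conjugate both so that this matrix is diagonal.

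For $|z|=1$ put $t_z=\diag(z,1,\dots,1,z^{-1})$. The pairs $(\alpha,t_z\beta t_z^{-1})$ lie in $M$, and on them $h_{\gamma'}$ is a fixed power of $\zeta$ times
\[\tr\prod_{j=1}^m\alpha(a_j)\,t_z\beta(b_j)t_z^{-1}
=z^{2m}\prod_{j=1}^m\alpha(a_j)_{n1}\,\beta(b_j)_{1n}+\text{lower powers of }z.\]
This holds because the top term of $t_zyt_z^{-1}$ is $z^2y_{1n}E_{1n}$, where $E_{1n}$ is the matrix unit. The coefficient of $z^{2m}$ is non-zero by genericity. The same expansion shows that $h_\gamma$ has degree at most $i(\delta,\gamma)<2m$ in $z$ (it is constant if $i(\delta,\gamma)=0$). This contradicts $h_{\gamma'}=\varepsilon h_\gamma$.

Finally, if $\gamma'$ is homotopic to $\gamma^{-1}$, then $h_{\gamma^{-1}}=\overline{h_\gamma}$ is a constant multiple of $h_\gamma$. The values of $h_\gamma$ then lie on a real line through $0$. They include $n$ and $ne^{2\pi i/n}$, so $n=2$.
\end{proof}

\section{Asymptotic flatness of the Toeplitz operators}\label{sec3}

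Write $(\cdot,\cdot)$ for the Hermitian structure of $\cL^k$, linear in the first variable, and $\langle\cdot,\cdot\rangle$ for its integral against the symplectic volume. Let $\pi$ be the orthogonal projection onto $\V^{(k)}_\s$. The Toeplitz operator is $T_{f,\s}s=\pi(fs)$. We omit $k$ from the notation, and $O(k^{-1})$ refers to the operator norm.

Our one analytic input is H\"ormander's estimate for a positive line bundle on a compact K\"ahler manifold (see \cite[Chapter VIII]{D} or \cite[section 1.5]{MM}). It provides a constant $C$ such that, for all large $k$,
\begin{equation}\label{Hormander}
\|s-\pi s\|^2\leq Ck^{-1}\|\dbar s\|^2\qquad\text{for all }s\in C^\infty(M,\cL^k).
\end{equation}
This constant, and hence every $O(k^{-1})$ below, is uniform over compact subsets of $\T$.

The next lemma is contained in \cite{BMS}. We include its standard derivation from (\ref{Hormander}) and peak sections (compare \cite{Ti} and \cite{CP}), to show that no expansion is needed.

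\begin{lemma}\label{Toeplitz}
For fixed $\s$ and $f,w\in C^\infty(M)$ we have
\[T_wT_f=T_{wf}+O(k^{-1})\qquad\text{and}\qquad\lim_{k\to\infty}\|T_f\|=\sup|f|.\]
\end{lemma}

\begin{proof}
For holomorphic $s$ and $r$,
\[\langle(T_{wf}-T_wT_f)s,r\rangle=\langle(1-\pi)(fs),(1-\pi)(\bar wr)\rangle.\]
Since $\dbar(fs)=(\dbar f)s$, and likewise for $\bar wr$, the first claim follows from (\ref{Hormander}).

Clearly $\|T_f\|\leq\sup|f|$. Let $x\in M$. By positivity, $\cL$ has a holomorphic frame $e$ on a neighbourhood $U$ of $x$ with $|e|<|e(x)|$ on $U-x$. To get it, rescale any frame so that the second order Taylor polynomial of $\log|e|^2$ has only terms $z_i\bar z_j$. Take a cut-off function $\chi$ supported in $U$ and equal to $1$ near $x$, and put $v_k=\chi e^k/\|\chi e^k\|$. Outside any neighbourhood of $x$, both $v_k$ and $\dbar v_k$ are exponentially small, and $\dbar v_k$ vanishes near $x$. Hence $\langle fv_k,v_k\rangle\to f(x)$, and $\|v_k-\pi v_k\|\to0$ by (\ref{Hormander}). So $\langle T_f\pi v_k,\pi v_k\rangle\to f(x)$, which gives $\liminf\|T_f\|\geq|f(x)|$.
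\end{proof}

\begin{proposition}\label{Flat}
Let $P:\V^{(k)}_{\s_0}\to\V^{(k)}_{\s_1}$ be parallel transport along a fixed path $\s_t$. Then $P$ and $P^{-1}$ are bounded uniformly in $k$, and for every $f\in C^\infty(M)$
\[PT_{f,\s_0}P^{-1}=T_{f,\s_1}+O(k^{-1}).\]
\end{proposition}

\begin{proof}
If $X$ is of type $(1,0)$, $r$ is holomorphic and $s$ is any smooth section, then $\nabla_{\bar X}r=0$ and so
\begin{equation}\label{leibniz}
(\nabla_Xs,r)=X(s,r).
\end{equation}
Therefore $(Ds,r)=D_0(s,r)$, where $D_0=\sum_jX_jY_j+Z+q$ acts on functions and does not involve $k$. Let $s_t$ and $r_t$ be parallel. By (\ref{Hitchin}), the function $\mu_t=(s_t,r_t)$ on $M$ satisfies
\begin{equation}\label{heat}
\dot\mu=(b+\bar b)\mu+\frac{(D_0+\overline{D_0})\mu}{2(k+n)}.
\end{equation}
We remove the first term with the integrating factor $w_t=\exp\bigl(-\int_0^t(b+\bar b)\bigr)$, which is positive and independent of $k$. Let $E$ be the formal transpose of $D_0+\overline{D_0}$. Integration by parts gives
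\begin{equation}\label{conserved}
\left|\frac{d}{dt}\int_Mw_tf\mu_t\right|=\frac1{2(k+n)}\left|\int_ME(w_tf)\,\mu_t\right|\leq\frac{C_f}{k}\,\|s_t\|\,\|r_t\|.
\end{equation}

First take $f=1$ and $r=s$. The quantity $N(t)=\int_Mw_t|s_t|^2$ is comparable to $\|s_t\|^2$, so $|\dot N|\leq Ck^{-1}N$. Hence $\|s_t\|$ is comparable to $\|s_0\|$, uniformly in $k$ and $t$. This bounds $P$ and $P^{-1}$.

Now integrate (\ref{conserved}) over $[0,1]$. With $w=w_1$ the result is
\[P^*T_{wf,\s_1}P=T_{f,\s_0}+O(k^{-1}).\]
The case $f=1$ says that $P^{-1}=P^*T_{w,\s_1}+O(k^{-1})$. By Lemma \ref{Toeplitz} we therefore have, modulo $O(k^{-1})$,
\[P^{-1}T_{f,\s_1}P\equiv P^*T_{w,\s_1}T_{f,\s_1}P\equiv P^*T_{wf,\s_1}P\equiv T_{f,\s_0}.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sec4}

Fix a representative of $\phi$. We have $\phi_*T_{h_\gamma,\s}\phi_*^{-1}=T_{h_{\phi(\gamma)},\phi(\s)}$ and $\rho_k(\phi)=P\phi_*$. So by Proposition \ref{Flat} the operators $\rho_k(\phi)^{\pm1}$ are uniformly bounded, and for any constant $\varepsilon$
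\[\rho_k(\phi)T_{h_\gamma,\s}-\varepsilon T_{h_\gamma,\s}\rho_k(\phi)=T_{h_{\phi(\gamma)}-\varepsilon h_\gamma,\s}\,\rho_k(\phi)+O(k^{-1}).\]
By Lemma \ref{Toeplitz}, the left hand side is $O(k^{-1})$ if $h_{\phi(\gamma)}=\varepsilon h_\gamma$, and otherwise its norm is bounded away from zero for large $k$. It remains to show that $\phi(\gamma)=\gamma$ if and only if $h_{\phi(\gamma)}=h_\gamma$ for some representative. Both statements hold if $\gamma$ is null-homotopic, so let $\gamma$ be essential. Note that $h_{\gamma^{-1}}=h_\gamma$ when $n=2$.

Suppose $\phi(\gamma)=\gamma$. For every representative, $h_{\phi(\gamma)}=\varepsilon h_\gamma$ with $\varepsilon$ a power of $\zeta$. If $d=0$ we are done. If $d\neq0$, choose a diffeomorphism in the class $\phi$ which maps the curve $\gamma$ to itself. By our orientation convention it preserves each component of $\Sigma-\gamma$. An isotopy supported in $\Sigma-\gamma$ then makes it fix $p$, and for this representative $\varepsilon=1$.

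Suppose conversely that $h_{\phi(\gamma)}=h_\gamma$. Proposition \ref{Curves} gives $\phi(\gamma)=\gamma$, unless $(n,d)=(2,1)$, the curve $\gamma$ separates, and $\phi$ interchanges its two sides. In that case $p$ lies on different sides of $\phi(\gamma)$ and $\gamma^{-1}$. An isotopy between these curves therefore crosses $p$ an odd number of times. This gives $h_{\phi(\gamma)}=-h_\gamma\neq h_\gamma$, so the case does not occur. \qed

\section{Asymptotic faithfulness and the three types}\label{sec5}

In \cite{A} the finite order classes are detected by the asymptotic faithfulness theorem of \cite{A3}. That theorem is a consequence of what we have proved. Let $H$ denote the hyperelliptic involution in genus $2$.

\begin{corollary}\label{Faithful}
If $\rho_k(\phi)$ is a scalar for all $k$, then $\phi=1$ in $\Gamma$, or else $g=2$, $(n,d)=(2,0)$ and $\phi=H$.
\end{corollary}

\begin{proof}
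By section \ref{sec4}, $h_{\phi(\gamma)}=h_\gamma$ and $\phi(\gamma)=\gamma$ for every simple closed curve $\gamma$. So $\phi$ commutes with all Dehn twists and is central. The center of $\Gamma$ is trivial for $g\geq3$ and is $\{1,H\}$ for $g=2$ \cite[section 3.4]{FM}.

For $n\geq3$ we cannot have $\phi=H$, since $H$ reverses non-separating curves. For $(n,d)=(2,1)$, take three $H$-invariant curves cutting $\Sigma$ into two pairs of pants which $H$ interchanges. The count of crossings at the end of section \ref{sec4}, applied to their union, shows that any representative of $H$ changes the sign of at least one of their holonomy functions. So again $\phi\neq H$.
\end{proof}

The type of a mapping class $\phi$ is now found as in \cite{A}.
\begin{itemize}
\item[1.] By Corollary \ref{Faithful}, $\phi$ has finite order exactly when some positive power has a representative acting by a scalar at every level.
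\item[2.] By Theorem \ref{Main}, a class of infinite order is reducible exactly when some positive power has a representative which asymptotically commutes with $T^{(k)}_{h_\gamma,\s}$ for some essential simple closed curve $\gamma$.
\item[3.] In all other cases $\phi$ is pseudo-Anosov.
\end{itemize}

\end{document}
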